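\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotics of arbitrary order for the nonstationary Stokes system near the vertex of a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The velocity and the pressure of a nonstationary Stokes flow with Dirichlet condition in a three-dimensional cone are expanded near the vertex to arbitrary order, without additional time regularity of the data. Besides the known singular terms, the expansion contains self-similar flows generated by the eigenvalues of a Neumann problem. We determine exactly when these flows can be omitted.
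\end{abstract}

\section*{Introduction}

Let $K=\{x\in\R^3:\ \omega=x/|x|\in\Omega\}$ be the cone over a spherical domain $\Omega$ with boundary of class $C^{2,\alpha}$, $\alpha>0$. We study the solutions of
\begin{gather}
\partial_tu-\Delta u+\nabla p=f,\quad -\nabla\cdot u=g\quad\text{in }Q=K\times\R_+, \label{st1}\\
u=0\ \text{ on }\partial K\times\R_+,\qquad u(\cdot,0)=0 \label{st2}
\end{gather}
for small $r=|x|$. Let $V_\beta^l$ be the space of functions on $K$ with finite norm
\[
\|u\|_{V_\beta^l}=\Big(\int_K\sum_{k\le l}r^{2(\beta-l+k)}|\nabla^ku|^2dx\Big)^{1/2},
\]
and let $W_\beta^{2,1}(Q)$ consist of all $u\in L_2(\R_+,V_\beta^2)$ with $\partial_tu\in L_2(\R_+,V_\beta^0)$. Solutions and data are measured by
\begin{align*}
M_\beta(u,p)^2&=\|u\|^2_{W_\beta^{2,1}(Q)}+\|p\|^2_{L_2(\R_+,V_\beta^1)},\\
N_\beta(f,g)^2&=\int_0^\infty\big(\|f\|^2_{V_\beta^0}+\|g\|^2_{V_\beta^1}+\|\partial_tg\|^2_{(V_{-\beta}^1)^*}\big)\,dt .
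\end{align*}
Suppose that $M_\beta(u,p)$ and $N_\gamma(f,g)$ are finite, where $\gamma<\beta$. The task is to split off finitely many singular terms so that the remainder $(v,q)$ satisfies $M_\gamma(v,q)\le c\,N_\gamma(f,g)$.

Expansions of arbitrary order are known for elliptic problems \cite{kon,kmr97}, for the heat equation \cite{km87} and for a class of parabolic problems \cite{k88}. The theory of the problem (\ref{st1}), (\ref{st2}) is due to Kozlov and Rossmann \cite{kr16,kr19,kr20}. It involves the eigenvalues $\lambda_i$ of the pencil $\mathcal L$ of the stationary Stokes system, and also the numbers $0=\mu_1<\mu_2\le\mu_3\le\cdots$ for which $\mu_j(\mu_j+1)$ are the Neumann eigenvalues of the Beltrami operator on $\Omega$. With real orthonormal eigenfunctions $\phi_j$, we put
\[
\Phi_j(x)=r^{\mu_j}\phi_j(\omega),\qquad \gamma_j=-\mu_j-\tfrac12 .
\]

The closest result to ours is \cite[Theorem 3.2]{kr19}. It gives an expansion of the same type as for the heat equation, which we call \emph{classical}. For the pair $(u,p)$ it requires $\gamma>\gamma_1=-\frac12$. For $u$ alone it also covers $\gamma_2<\gamma<-\frac12$, provided that the eigenvalue $\lambda=1$ is simple and no odd integer in $(1,\frac12-\gamma)$ is an eigenvalue of $\mathcal L$. Smaller $\gamma$ are reached in \cite[Theorem 3.3]{kr19} only for data with additional time derivatives. The related papers \cite{kr20,krp,r25} concern the behavior at infinity, solvability in $L_p$ spaces and solvability in polygons.

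Our main result, Theorem \ref{main}, holds for every $\gamma<\frac12$ outside a discrete set, with no further hypotheses on the eigenvalues or on the data. It states that
\begin{align}
u&=\sum_{0<\re\lambda_i<1/2-\gamma}u_i(x,\partial_t)\,\mathcal Eh_i+\sum_{\gamma_j>\gamma}\mathcal U_j*d_j+v, \label{expu}\\
p&=\sum_{0<\re\lambda_i<1/2-\gamma}p_i(x,\partial_t)\,\mathcal Eh_i+\sum_{\gamma_j>\gamma}\big(d_j\Phi_j+\mathcal P_j*d_j\big)+q, \label{expp}
\end{align}
where $M_\gamma(v,q)\le c\,N_\gamma(f,g)$. Here $h_i,d_j$ are functions of $t$, $\mathcal E$ is an extension operator, and $*$ is the convolution in $t$. The first sums are the classical ones. In the second sums, $(\mathcal U_j,\mathcal P_j)$ is a self-similar Stokes flow in $K$ with initial velocity $-\nabla\Phi_j$. In particular, $\mathcal U_1=0$. Moreover, we prove the following.
\begin{itemize}
\item Both additional eigenvalue hypotheses of \cite[Theorem 3.2]{kr19} can be dropped (Corollary \ref{cor}).
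\item A given solution has a classical expansion if and only if each $d_j$, extended by zero, belongs to $H^{(\gamma_j-\gamma)/2}(\R)$ (Theorem \ref{crit}).
\item In every cone, the classical expansion of $(u,p)$ fails for $\gamma\le\gamma_1$, and that of $u$ fails for $\gamma\le\gamma_2$. For $\gamma<\gamma_2$, no finite sum of products $H(r,t)\Psi(\omega)$ can replace the singular terms in (\ref{expu}) (Theorem \ref{sharp}).
\item For the excluded $\gamma$, finitely many singular terms do not suffice, but there is an expansion whose coefficients also depend on $r$ (Theorem \ref{exc}).
\end{itemize}

In Section 1, we consider the Laplace transformed problem in spaces with different weights at the vertex and at infinity, and find all solutions of the homogeneous problem in these spaces. Section 2 contains the asymptotics for the transformed problem, and Section 3 returns to (\ref{st1}), (\ref{st2}).

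Several ideas come from earlier work. The reduction to a Neumann problem for the pressure is taken from \cite[Section 2]{kr16}. Potential flows with boundary layers, and a growing solution belonging to $\mu_2$, were used in \cite[Lemma 2.17]{kr16} and \cite[Section 1.5]{kr20} to show that solvability intervals are sharp. In a half-space, $\mathcal U_2*d_2$ is a pressure-driven shear flow. Seregin and \v Sver\'ak \cite{ss} used such a flow to simplify Kang's counterexample \cite{kang} to boundary regularity; see also the Liouville theorem in \cite{jss}.

\section{The parameter-depending problem in spaces with two weights}

\subsection{Notation and known results}

We write $w=(u,p)$, $F=(f,g)$ and $A(s)w=(su-\Delta u+\nabla p,\,-\nabla\cdot u)$. Let $\X_\delta$ be the space of all $w\in(V_\delta^2\cap V_\delta^0)\times V_\delta^1$ with $u=0$ on $\partial K\setminus\{0\}$, and let $\Y_\delta=V_\delta^0\times(V_\delta^1\cap(V_{-\delta}^1)^*)$. For $s\ne0$, we use the norms
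\begin{align*}
\|w\|_{\delta,s}^2&=\|u\|^2_{V_\delta^2}+|s|^2\|u\|^2_{V_\delta^0}+\|p\|^2_{V_\delta^1},\\
|F|_{\delta,s}^2&=\|f\|^2_{V_\delta^0}+\|g\|^2_{V_\delta^1}+|s|^2\|g\|^2_{(V_{-\delta}^1)^*},
\end{align*}
omitting the index $s$ if $|s|=1$. Dual pairings are written as integrals. The operator $A(s):\X_\delta\to\Y_\delta$ is bounded, $\|\nabla u\|_{V_\delta^0}\le c\|w\|_\delta$, and $V_{\delta+1}^0\subset(V_{-\delta}^1)^*$.

If $\chi=\chi(r)$ satisfies $|\chi^{(k)}|\le c\,r^{a-k}$ for $k\le2$, then multiplication by $\chi$ maps $\X_{\delta+a}$ into $\X_\delta$ and $\Y_{\delta+a}$ into $\Y_\delta$, with bounds independent of $s$. Furthermore,
\begin{equation}\label{comm}
A(s)(\chi w)=\chi A(s)w+\big(p\nabla\chi-2(\nabla\chi\cdot\nabla)u-u\Delta\chi,\ -u\cdot\nabla\chi\big).
\end{equation}
We fix a smooth function $\zeta(r)$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. We put
\[
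\eta=1-\zeta,\qquad K_R=\{x\in K:\ R^{-1}<r<R\},\qquad \Sigma=\{s:\ |s|=1,\ \re s\ge0\}.
\]
For $\rho>0$, let $T_\rho w(x)=(\rho^{-1}u(\rho x),p(\rho x))$ and $T'_\rho F(x)=(\rho f(\rho x),g(\rho x))$. Then
\begin{equation}\label{scal}
\begin{gathered}
A(\rho^2s)T_\rho=T_\rho'A(s),\\
\|T_\rho w\|_{\delta,\rho^2s}=\rho^{-\delta-1/2}\|w\|_{\delta,s},\qquad
|T'_\rho F|_{\delta,\rho^2s}=\rho^{-\delta-1/2}|F|_{\delta,s}.
\end{gathered}
\end{equation}
A family $w(s)=w(\cdot,s)$ is \emph{self-similar of degree} $\mu$ if $w(\rho^2s)=\rho^{-\mu}T_\rho w(s)$ for all $\rho>0$.

The eigenvalues of $\mathcal L$ are the numbers $\lambda$ for which $A(0)w=0$ has a nonzero solution $(r^\lambda a(\omega),r^{\lambda-1}b(\omega))$ with $a=0$ on $\partial\Omega$. Those with positive real part are denoted by $\lambda_1,\lambda_2,\ldots$, ordered by their real parts and repeated according to their algebraic multiplicities. The number $1$ is always an eigenvalue, $0<\lambda_1\le1$, and there are no eigenvalues with $-1-\lambda_1<\re\lambda<\lambda_1$ (see \cite[Chapter 5]{kmr01}).

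A number $\delta<\frac12$ is called \emph{noncritical} if $\delta\ne\gamma_j$ for all $j$. It is \emph{regular} if, in addition, $\re\lambda_i\ne\frac12-\delta$ for all $i$. We set
\[
I_\delta=\{i:\ \re\lambda_i<\tfrac12-\delta\},\qquad J_\delta=\{j:\ \gamma_j>\delta\}.
\]
In Sections 1 and 2, $\beta$ is a fixed number with $\frac12-\lambda_1<\beta<\frac12$. Thus $\beta>\gamma_j$ for all $j$. We rely on the following result of \cite{kr16} (see also \cite[Theorem 1.1]{kr19}).

\begin{Th}\label{base}
For $\re s\ge0$, $s\ne0$, the operator $A(s):\X_\beta\to\Y_\beta$ is an isomorphism, and $\|w\|_{\beta,s}\le c\,|A(s)w|_{\beta,s}$ with $c$ independent of $s$.
\end{Th}

We also need Kondrat'ev's theorem for the Neumann problem (see \cite{kon}, \cite[Section 6.1]{kmr97}). If $\delta$ is noncritical and $h\in C_0^\infty(K)$, then there is a unique $\varphi_\delta\in V_{1-\delta}^2$ with $-\Delta\varphi_\delta=h$ in $K$ and $\partial_n\varphi_\delta=0$ on $\partial K\setminus\{0\}$. It satisfies $\|\varphi_\delta\|_{V_{1-\delta}^2}\le c\|h\|_{V_{1-\delta}^0}$. For noncritical $\delta<\delta'$,
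\begin{equation}\label{neu}
\varphi_\delta=\varphi_{\delta'}-\sum_{\delta<\gamma_j<\delta'}\Phi_j^*\int_Kh\,\Phi_j\,dx,\qquad\text{where }\ \Phi_j^*=\frac{r^{-1-\mu_j}\phi_j(\omega)}{2\mu_j+1}.
\end{equation}

\subsection{Solvability}

Let $s\in\Sigma$ and $\delta<\delta'\le\min(\delta+\frac12,\beta)$. Suppose that
\begin{equation}\label{hyp}
w\in\X_\delta,\qquad w=0\ \text{ for }r<1,\qquad F=A(s)w\in\Y_{\delta'}.
\end{equation}
We define
\begin{align*}
[u]_\delta&=\|r^\delta u\|_{L_2(K)}+\|r^\delta\nabla u\|_{L_2(K)}+\|r^\delta\nabla u\|_{L_2(\partial K)},\\
b(u,\Psi)&=-\int_K\nabla u:\nabla\Psi\,dx+\int_{\partial K}\partial_nu\cdot\Psi\,d\sigma,\\
\ell(\varphi)&=\int_K(f\cdot\nabla\varphi-sg\varphi)\,dx+b(u,\nabla\varphi).
\end{align*}
The trace inequality on sets of unit size gives $[u]_\delta\le c\|w\|_\delta$. On dyadic layers, it gives $\|r^{1/2-\delta'}\Psi\|_{L_2(\partial K)}\le c\|\Psi\|_{V^1_{1-\delta'}}$. Since $r^{-\delta}\le r^{1/2-\delta'}$ for $r\ge1$, we obtain
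\begin{equation}\label{bl}
\begin{aligned}
|b(u,\Psi)|&\le c\,[u]_\delta\,\|\Psi\|_{V_{1-\delta'}^1},\\
|\ell(\varphi)|&\le c\,\big(|F|_{\delta'}+[u]_\delta\big)\,\|\eta(2r)\varphi\|_{V_{1-\delta'}^2}.
\end{aligned}
\end{equation}
In particular, $\ell$ is defined on $V^2_{1-\delta}$, on $V^2_{1-\delta'}$, and on $\Phi_j^*$ for $\gamma_j<\delta'$. The next lemma is a variant of \cite[Lemmas 2.4--2.6]{kr16} with explicit coefficients.

\begin{Le}\label{step}
Assume {\em(\ref{hyp})}.

{\em1)} If $p\in V^0_{\delta'-1}$, then $w\in\X_{\delta'}$ and $\|w\|_{\delta'}\le c\,\big(|F|_{\delta'}+\|p\|_{V^0_{\delta'-1}}+[u]_\delta\big)$.

{\em2)} If $\delta$ and $\delta'$ are noncritical, then
\[
\Big\|p+\sum_{\delta<\gamma_j<\delta'}\ell(\Phi_j^*)\,\Phi_j\Big\|_{V^0_{\delta'-1}}\le c\,\big(|F|_{\delta'}+[u]_\delta\big).
\]
\end{Le}

P r o o f. If $\Psi\in V^1_{1-\delta}$ is tangent to $\partial K$, then integration by parts yields
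\begin{equation}\label{id}
s\int_Ku\cdot\Psi\,dx-\int_Kp\,\nabla\cdot\Psi\,dx=\int_Kf\cdot\Psi\,dx+b(u,\Psi).
\end{equation}

1) Denote the sum on the right of the asserted estimate by $C$, and let $\chi=r^{\delta'-\beta}\zeta(r/R)$. Then $\chi w\in\X_\beta$ and $|\chi F|_\beta\le cC$, with constants independent of $R$. The last pair in (\ref{comm}) is bounded by $cC$ in $V_\beta^0\times V_\beta^1$.

It remains to estimate $u\cdot\nabla\chi$ in $(V^1_{-\beta})^*$. For $\varphi\in C_0^\infty(\overline K\setminus\{0\})$, the field $\Psi=\varphi\nabla\chi$ is radial, hence tangent to $\partial K$, and $\|\Psi\|_{V^1_{1-\delta'}}\le c\|\varphi\|_{V^1_{-\beta}}$. By (\ref{id}) and (\ref{bl}), $\|u\cdot\nabla\chi\|_{(V^1_{-\beta})^*}\le cC$. Theorem \ref{base} now gives $\|\zeta(r/R)w\|_{\delta'}\le c\|\chi w\|_\beta\le cC$, and we let $R\to\infty$.

2) Let $h\in C_0^\infty(K)$. With $\Psi=\nabla\varphi_\delta$, the identity (\ref{id}) becomes $\int_Kph\,dx=\ell(\varphi_\delta)$. By (\ref{neu}),
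\[
\int_K\Big(p+\sum_{\delta<\gamma_j<\delta'}\ell(\Phi_j^*)\Phi_j\Big)h\,dx=\ell(\varphi_{\delta'}).
\]
By (\ref{bl}), the right-hand side is bounded by $c(|F|_{\delta'}+[u]_\delta)\|h\|_{V^0_{1-\delta'}}$. \hfill$\Box$\\

For $\delta\le\beta$, let $\X_{\beta,\delta}$ and $\Y_{\beta,\delta}$ be the spaces with the norms $\|\zeta w\|_\beta+\|\eta w\|_\delta$ and $|\zeta F|_\beta+|\eta F|_\delta$. They contain $\X_{\delta'}$ and $\Y_{\delta'}$, respectively, for $\delta\le\delta'\le\beta$. The dilations $T_\rho$, $T_\rho'$ are automorphisms of these spaces.

\begin{Le}\label{fred}
Let $\delta\le\beta$ be noncritical, $\re s\ge0$, $s\neq0$. Then $A(s):\X_{\beta,\delta}\to\Y_{\beta,\delta}$ is surjective and has a finite-dimensional kernel.
\end{Le}

P r o o f. We may assume that $|s|=1$. Choose $\eps\in(0,\frac12)$ such that $[\delta-\eps,\delta]$ contains no $\gamma_j$. We apply Theorem \ref{base} to $\zeta w$, and both parts of Lemma \ref{step}, with the weights $\delta-\eps$ and $\delta$, to $\eta w$. By (\ref{comm}),
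\[
\|w\|_{\X_{\beta,\delta}}\le c\,\big(\|A(s)w\|_{\Y_{\beta,\delta}}+[\eta u]_{\delta-\eps}+\|u\|_{H^1(K_2)}+\|p\|_{L_2(K_2)}\big).
\]
The last three terms are compact seminorms on $\X_{\beta,\delta}$. Indeed, the embeddings and traces involved are compact on each $K_R$, and the region $r>R$ contributes at most $cR^{-\eps}\|\eta w\|_\delta$. Hence the kernel has finite dimension and the range is closed.

By Theorem \ref{base}, the range contains $\Y_\beta$. This subspace is dense, since $\zeta(r/R)F\to F$ weakly as $R\to\infty$ for every $F\in\Y_{\beta,\delta}$. \hfill$\Box$\\

We need a right inverse which is holomorphic in $s$ and commutes with the dilations. Let $\mathcal G$ be the linear span of the families of functionals
\[
G(s)w=\int_K\big(\sqrt s\,u\cdot\Psi(\omega)+p\,\Psi_0(\omega)\big)\exp\Big(-\kappa\sqrt s\,r-\frac1{\sqrt s\,r}\Big)\frac{dx}{r^3},
\]
where $\kappa>0$, $\Psi\in C_0^\infty(\Omega)^3$ and $\Psi_0\in C_0^\infty(\Omega)$. These functionals are bounded on $\X_{\beta,\delta}$, holomorphic for $|\arg s|<\pi$, and satisfy
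\begin{equation}\label{Gs}
G(\rho^2s)T_\rho=G(s).
\end{equation}
By the uniqueness theorem for the Laplace transform in $r$, the functionals $G(1)$ separate the points of $\X_{\beta,\delta}$. So their restrictions to any finite-dimensional subspace exhaust its dual.

\begin{Le}\label{hol}
Let $\delta\le\beta$ be noncritical, and let $G_1,\ldots,G_n\in\mathcal G$. Suppose that the $G_k(1)$ form a basis of the dual of the kernel of $A(1)$ in $\X_{\beta,\delta}$. Then
\[
\mathcal A(s)=\big(A(s),G_1(s),\ldots,G_n(s)\big):\ \X_{\beta,\delta}\to\Y_{\beta,\delta}\times\mathbb C^n
\]
has a holomorphic inverse in a sector $|\arg s|<\theta$ with $\theta>\pi/2$.
\end{Le}

P r o o f. The set where $\mathcal A(s)$ is Fredholm is open, invariant under $s\mapsto\rho^2s$, and contains $\Sigma$. Hence it contains such a sector. The operator $\mathcal A(1)$ is invertible. By the analytic Fredholm theorem \cite[Section XI.8]{ggk}, the points of the sector where $\mathcal A(s)$ is not invertible form a discrete set. By (\ref{scal}) and (\ref{Gs}), this set is a union of rays. Thus it is empty. \hfill$\Box$

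\subsection{Growing solutions of the homogeneous problem}

Let $\nu(x)=r\nu_0(\omega)$, where $\nu_0\in C^2(\overline\Omega)$ is positive in $\Omega$ and equals the distance from $\partial\Omega$ near $\partial\Omega$. Then $\nu$ is comparable to the distance from $\partial K$. For $|\arg s|<\pi$, we put
\[
W_j^0=(U_j^0,P_j^0)=\big(1-e^{-\sqrt s\,r}\big)\Big(-s^{-1}\big(1-e^{-\sqrt s\,\nu}\big)\nabla\Phi_j,\ \Phi_j\Big).
\]
This family is self-similar of degree $\mu_j$.

\begin{Le}\label{appr}
For $r>1$, locally uniformly in $s$,
\begin{equation}\label{layer}
|sU_j^0+\nabla P_j^0|+|\Delta U_j^0|+r|\nabla\cdot U_j^0|+r|\nabla\nabla\cdot U_j^0|\le c\,r^{\mu_j-1}e^{-c_0\nu}
\end{equation}
with $c_0>0$. The function $W_j^0(s)$ is holomorphic with values in $\X_{\beta,\delta}$ for $\delta<\gamma_j$. The function $A(s)W_j^0(s)$ is holomorphic with values in $\Y_{\beta,\delta}$ for $\delta<\min(\gamma_j+\frac12,\beta)$.
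\end{Le}

P r o o f. By Schauder's estimates, $\phi_j\in C^2(\overline\Omega)$, so $|\nabla^k\Phi_j|\le cr^{\mu_j-k}$ for $k\le2$. Since $\Phi_j$ is harmonic, also $|\nabla^3\Phi_j|\le cr^{\mu_j-2}/\nu$. Using $|1-e^{-\sqrt s\nu}|\le c\min(\nu,1)$, we get for $k\le2$
\[
|\nabla^kU_j^0|\le cr^{\mu_j+1-k}\quad(r<2),\qquad |\nabla^kU_j^0|\le cr^{\mu_j-1}\quad(r>1).
\]
Together with $|P_j^0|+r|\nabla P_j^0|\le cr^{\mu_j}$, this gives $W_j^0\in\X_{\beta,\delta}$ for $\delta<\gamma_j$.

In the proof of (\ref{layer}), the exponentially small terms containing $e^{-\sqrt s r}$ can be ignored. The bounds for the first two terms then follow from $\Delta\nabla\Phi_j=0$. The divergence becomes $-s^{-1/2}e^{-\sqrt s\nu}\nabla\nu\cdot\nabla\Phi_j$. Here $\nabla\nu\cdot\nabla\Phi_j$ is of class $C^1$, homogeneous of degree $\mu_j-1$ and zero on $\partial K$. It is therefore $O(\nu r^{\mu_j-2})$, and its gradient is $O(r^{\mu_j-2})$. This proves (\ref{layer}).

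Since $\int_\Omega e^{-2c_0r\nu_0}d\omega\le c/r$, the right-hand side of (\ref{layer}), multiplied by $\eta$, lies in $V_\delta^0$ for $\delta<-\mu_j=\gamma_j+\frac12$. Since $V^0_{\delta+1}\subset(V^1_{-\delta})^*$, we conclude that $A(s)W_j^0\in\Y_{\beta,\delta}$. Holomorphy follows from pointwise holomorphy and the locally uniform bounds. \hfill$\Box$\\

For each $j$, we fix $\delta_j$ such that $\gamma_j<\delta_j<\min(\gamma_j+\frac12,\beta)$ and the interval $[\delta_j,\min(\gamma_j+\frac12,\beta))$ contains no $\gamma_l$.

\begin{Th}\label{W}
There are solutions $W_j=(U_j,P_j)$ of $A(s)W_j=0$, self-similar of degree $\mu_j$, with $W_1=(0,\Phi_1)$ and the following properties.

{\em1)} For some $\theta_j\in(\pi/2,\pi)$, the difference $W_j-W_j^0$ is holomorphic with values in $\X_{\beta,\delta_j}$ for $s\ne0$, $|\arg s|\le\theta_j$. In this sector,
\begin{equation}\label{far}
\int_{|s|r^2>1}r^{2\delta_j}\big(|sU_j+\nabla\Phi_j|^2+r^{-2}|P_j-\Phi_j|^2\big)\,dx\le c\,|s|^{\gamma_j-\delta_j}.
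\end{equation}

{\em2)} Let $\re s\ge0$, $s\neq0$. The functions $\eta P_j$ are linearly independent modulo $V^0_{\beta-1}$, and the functions $\eta U_j$, $j\ge2$, are linearly independent modulo $V_\beta^0$.

{\em3)} For the same $s$ and noncritical $\delta\le\beta$, the pairs $W_j(s)$, $j\in J_\delta$, form a basis of the kernel of $A(s)$ in $\X_{\beta,\delta}$.
\end{Th}

P r o o f. 1) The assertion is clear for $j=1$. For $j\ge2$, take an operator $\mathcal A(s)$ from Lemma \ref{hol} with $\delta=\delta_j$, and put
\[
W_j(s)=W_j^0(s)-\mathcal A(s)^{-1}\big(A(s)W_j^0(s),0\big).
\]
This family is self-similar by (\ref{scal}) and (\ref{Gs}). The estimate (\ref{far}) follows from (\ref{layer}) for $|s|=1$, and then by dilation for all $s$.

2) Suppose that a nontrivial combination with coefficients $a_j$ lies in the indicated space. Let $\mu_k$ be the largest exponent occurring in it, and let $\Phi=\sum_{\mu_j=\mu_k}a_j\Phi_j$. By (\ref{far}), we have $\eta\Phi\in V^0_{\gamma_k-1}$ in the first case and $\eta\,\partial_r\Phi=\mu_k\eta\Phi/r\in V^0_{\gamma_k}$ in the second. But the corresponding integrals diverge logarithmically.

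3) Let $|s|=1$, and let $w$ belong to the kernel. We divide $[\delta,\beta]$ by noncritical points into finitely many intervals which are shorter than $\frac12$ and than all numbers $\delta_j-\gamma_j$, $j\in J_\delta$. Let $[\delta,\delta']$ be the first of them.

The support of $A(s)(\eta w)$ lies in $\overline K_2$. By Lemma \ref{step}, 2) and (\ref{far}), there are constants $a_j$ such that the pressure $p'$ of $w'=w-\sum_{\delta<\gamma_j<\delta'}a_jW_j$ satisfies $\eta p'\in V^0_{\delta'-1}$. Lemma \ref{step}, 1), applied to $\eta w'$, gives $w'\in\X_{\beta,\delta'}$. Repeating this on the other intervals, we arrive at an element of the kernel in $\X_\beta$. It is zero by Theorem \ref{base}. \hfill$\Box$

\section{Asymptotics for the parameter-depending problem}

In this section, $\gamma<\beta$ is regular, $\re s\ge0$ and $s\ne0$.

\subsection{The classical singular terms}

By a \emph{pair of degree} $\lambda$ we mean a finite sum $\sum_l(\log r)^l\,(r^\lambda a_l(\omega),r^{\lambda-1}b_l(\omega))$ with $a_l\in (H^2\cap H_0^1)(\Omega)^3$ and $b_l\in H^1(\Omega)$. We recall the construction of \cite[Section 2.1]{kr19}. For each eigenvalue $\lambda$, the pairs $w_i^{(0)}$ with $\lambda_i=\lambda$ form a basis of the solutions of $A(0)w=0$ of degree $\lambda$. One chooses pairs $w_i^{(k)}$ of degree $\lambda_i+2k$ with $A(0)w_i^{(k)}=-(u_i^{(k-1)},0)$ and sets
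\[
w_i(x,s)=\big(u_i(x,s),p_i(x,s)\big)=\sum_{k\ge0,\ \re\lambda_i+2k\le1/2-\gamma}s^k\,w_i^{(k)}(x),\qquad i\in I_\gamma.
\]
Let $\mathcal S(s)$ be the span of these linearly independent pairs, and let $m$ be the highest power of $\log r$ in them. For $S\in\mathcal S(s)$, we have $\zeta S\in\X_\beta$ and $A(s)(\zeta S)\in\Y_\gamma$. All degrees have real part at most $\frac12-\gamma$, so for $S=(u_S,p_S)\in\mathcal S(s)$,
\begin{equation}\label{uniq}
\zeta u_S\in V_\gamma^2\ \Rightarrow\ u_S=0,\qquad \zeta p_S\in V_\gamma^1\ \Rightarrow\ p_S=0.
\end{equation}
The following assertion is contained in \cite[Lemma 2.2]{kr19}.

\begin{Le}\label{vert}
Let $\frac12-\lambda_1<\delta<\lambda_1+\frac32$ and $\delta>\gamma$. If $w\in\X_\delta$ and $A(s)w\in\Y_\gamma$, then $w-\zeta S\in\X_\gamma$ for some $S\in\mathcal S(s)$.
\end{Le}

Next we describe how the dilations act on $\mathcal S(s)$.

\begin{Le}\label{dil}
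We have $T_\rho\mathcal S(s)=\mathcal S(\rho^2s)$. If $s_0\in\Sigma$ and $T_\rho\sum c_i^0w_i(s_0)=\sum c_iw_i(\rho^2s_0)$, then
\[
|c_i|\le c\,\rho^{\re\lambda_i-1}(1+|\log\rho|)^m\sum_l|c_l^0|.
\]
\end{Le}

P r o o f. Consider the finite sums of pairs $S_\lambda=(u_\lambda,p_\lambda)$ whose degrees $\lambda$ lie in the strip $0<\re\lambda\le\frac12-\gamma$ and which satisfy $A(0)S_\lambda=-s(u_{\lambda-2},0)$ for all $\lambda$ in this strip. Every $w_i(s)$ is such a sum. Conversely, a nonzero component of such a sum with minimal $\re\lambda$ is a combination of the $w_i^{(0)}$. Subtracting the same combination of the $w_i(s)$ and repeating, we see that the sum belongs to $\mathcal S(s)$. This description of $\mathcal S(s)$ and (\ref{scal}) prove the first assertion.

Comparing the components of degree $\lambda$ in the given equality, we get
\[
\Big\|\sum_{\lambda_l+2k=\lambda}c_l(\rho^2s_0)^kw_l^{(k)}\Big\|_{L_2(K_2)}\le c\,\rho^{\re\lambda-1}(1+|\log\rho|)^m\sum_l|c_l^0|.
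\]
The pairs with $k=0$ are linearly independent, and the estimate follows by induction on $i$. \hfill$\Box$\\

As in \cite{kr19}, let $\psi\in C^\infty(\R)$ have support in $[0,1]$, integral $1$ and vanishing moments of the orders $1,\ldots,N$, where $2N>\frac12-\gamma-\lambda_1$. Its Laplace transform $\tilde\psi(z)$ equals $1+O(z^{N+1})$ near zero and decays rapidly with all derivatives for $\re z\ge0$. With $\psi_s(x)=\tilde\psi(sr^2)$, we thus have $(\zeta-\psi_s)S\in\X_\gamma$ for $S\in\mathcal S(s)$.

\subsection{The decomposition and its coefficients}

Choose $G_j\in\mathcal G$ with $G_j(1)W_l(1)=\delta_{jl}$ for $j,l\in J_\gamma$, and put $D_j(s)=s^{\mu_j/2}G_j(s)$. By (\ref{Gs}) and self-similarity,
\begin{equation}\label{D}
D_j(\rho^2s)T_\rho=\rho^{\mu_j}D_j(s),\qquad D_j(s)W_l(s)=\delta_{jl}.
\end{equation}
The second equality holds first for $s>0$, and then by analytic continuation. For noncritical $\delta\in[\gamma,\beta]$, Theorem \ref{W} and Lemma \ref{hol} show that
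\[
\mathcal A_\delta(s)=\big(A(s),(D_j(s))_{j\in J_\delta}\big):\ \X_{\beta,\delta}\to\Y_{\beta,\delta}\times\mathbb C^{J_\delta}
\]
is an isomorphism. Its inverse is bounded uniformly on the compact set $\Sigma$.

\begin{Le}\label{B}
The operator
\[
\mathcal B(s):\ \big((c_i),z\big)\mapsto\mathcal A_\gamma(s)\Big(\psi_s\sum_{i\in I_\gamma}c_iw_i(s)+z\Big)
\]
is an isomorphism from $\mathbb C^{I_\gamma}\times\X_\gamma$ onto $\Y_\gamma\times\mathbb C^{J_\gamma}$. Its inverse is continuous for $\re s\ge0$, $s\neq0$, and holomorphic for $\re s>0$.
\end{Le}

P r o o f. Injectivity follows from (\ref{uniq}) and the injectivity of $\mathcal A_\gamma(s)$. Let $F\in\Y_\gamma$, $a\in\mathbb C^{J_\gamma}$ and $w=\mathcal A_\gamma(s)^{-1}(F,a)$. Then $\eta w\in\X_\gamma$, $\zeta w\in\X_\beta$ and, by (\ref{comm}), $A(s)(\zeta w)\in\Y_\gamma$. Lemma \ref{vert}, applied to $\zeta w$, shows that $w-\psi_sS\in\X_\gamma$ for some $S\in\mathcal S(s)$. So $\mathcal B(s)$ is surjective. Finally, $\mathcal B(s)$ itself is continuous and holomorphic on the stated sets. \hfill$\Box$\\

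For $F\in\Y_\beta\cap\Y_\gamma$ and $j\in J_\gamma$, we put
\[
d_j^0(F)=\int_K\big(f\cdot\nabla\Phi_j^*-sg\,\Phi_j^*\big)\,dx.
\]
Note that $\zeta\Phi_j^*\in V^1_{-\delta}$ for $\delta<\gamma_j$ and $\eta\Phi_j^*\in V^1_{-\delta}$ for $\delta>\gamma_j$. Splitting by means of $\zeta$ and $\eta$, we obtain
\begin{equation}\label{d0}
|d_j^0(F)|+|F|_{\delta,s}\le c\,\big(|F|_{\beta,s}+|F|_{\gamma,s}\big)\qquad\text{for }\gamma\le\delta\le\beta .
\end{equation}

\begin{Th}\label{par}
Let $w\in\X_\beta$ and $F=A(s)w\in\Y_\gamma$. Put $d_j=D_j(s)w$ and $((c_i),z)=\mathcal B(s)^{-1}(F,0)$. Then
\begin{equation}\label{dec}
w=\psi_s\sum_{i\in I_\gamma}c_i\,w_i(s)+\sum_{j\in J_\gamma}d_j\,W_j(s)+z.
\end{equation}
With $\sigma_i=(\frac12-\gamma-\re\lambda_i)/2$ and constants independent of $s$ and $w$,
\begin{gather}
\|z\|_{\gamma,s}+\sum_{i\in I_\gamma}\frac{|s|^{\sigma_i}\,|c_i|}{(1+|\log|s||)^m}\le c\,|F|_{\gamma,s},\label{e1}\\
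|d_j|\le c\,|s|^{(\beta-\gamma_j)/2}\,|F|_{\beta,s},\label{e2}\\
|d_j-d_j^0(F)|\le c\,|s|^{(\delta-\gamma_j)/2}\,|F|_{\delta,s}.\label{e3}
\end{gather}
In {\em(\ref{e3})}, $\delta\ge\gamma$ is any noncritical number with $\gamma_j-\frac12<\delta<\gamma_j$.
\end{Th}

P r o o f. The injective operator $\mathcal A_\gamma(s)$ maps both $w-\sum d_jW_j$ and $\psi_s\sum c_iw_i+z$ to $(F,0)$. This proves (\ref{dec}).

Let $s\in\Sigma$. Then (\ref{e1}) follows from Lemma \ref{B}, and (\ref{e2}) from Theorem \ref{base}. To prove (\ref{e3}), put $w'=w-\sum_{l\in J_\delta}d_lW_l$. Since $\mathcal A_\delta(s)w'=(F,0)$, we have $\|w'\|_{\X_{\beta,\delta}}\le c|F|_\delta$.

If $\delta<\gamma_l\le\gamma_j$, then $\gamma_j<\min(\gamma_l+\frac12,\beta)$, and so $\gamma_j<\delta_l$ by the choice of $\delta_l$. Choose $\delta'>\gamma_j$ smaller than these $\delta_l$ and than $\delta+\frac12$, such that $(\gamma_j,\delta']$ contains no $\gamma_l$. By (\ref{far}) and $p\in V^0_{\beta-1}$,
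\[
\eta\Big(p'+\sum_{\delta<\gamma_l<\delta'}d_l\Phi_l\Big)\in V^0_{\delta'-1}.
\]
The pair $\eta w'$ satisfies (\ref{hyp}), and the $\eta\Phi_l$ in this sum are linearly independent modulo $V^0_{\delta'-1}$. Therefore Lemma \ref{step}, 2) gives
\[
d_j=\ell(\Phi_j^*)=d_j^0\big(A(s)(\eta w')\big)+b(\eta u',\nabla\Phi_j^*).
\]
By (\ref{comm}) and (\ref{bl}), it follows that $|d_j-d_j^0(\eta F)|\le c\|w'\|_{\X_{\beta,\delta}}$. Since $|d_j^0(\zeta F)|\le c|F|_\delta$, we get (\ref{e3}).

For general $s=\rho^2s_0$, $s_0\in\Sigma$, write $w=T_\rho w_0$ and $F=T'_\rho F_0$. By Lemma \ref{dil}, (\ref{D}) and (\ref{uniq}), the operator $T_\rho$ carries the three parts of the decomposition of $w_0$ into those of $w$. Both $d_j$ and $d_j^0$ are multiplied by $\rho^{\mu_j}$, and $|F_0|_\delta=\rho^{\delta+1/2}|F|_{\delta,s}$. The estimates now follow from (\ref{scal}) and Lemma \ref{dil}. \hfill$\Box$\\

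Applying $\mathcal B(s)^{-1}$ to $(0,e_j)$, where $e_j$ is a unit vector of $\mathbb C^{J_\gamma}$, we also obtain
\begin{equation}\label{Wj}
W_j(s)=\psi_sS_j(s)+W_j'(s),\qquad S_j(s)\in\mathcal S(s),\quad W_j'(s)=(U_j',P_j')\in\X_\gamma.
\end{equation}
By (\ref{uniq}) and Lemma \ref{dil}, $S_j$ and $W_j'$ are self-similar of degree $\mu_j$, and the coefficients of $S_j$ are bounded by a power of $|s|+|s|^{-1}$.

\begin{Rem}
{\em All coefficients can be written as integrals of the data. By construction, $D_j(s)w=\int_K(u\cdot f_j+pg_j)\,dx$, where $(f_j,g_j)$ belongs to every $\Y_\delta$. Let $(v_j^*,q_j^*)\in\X_{|\beta|}$ be the solution with these data. Green's formula, applied as in the proof of \cite[Theorem 2.1]{kr19}, gives $d_j=\int_K(f\cdot v_j^*+gq_j^*)\,dx$. The coefficients of $\sum c_iw_i+\sum d_jS_j$ are those computed in that theorem.}
\end{Rem}

\section{The time-dependent problem}

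\subsection{Asymptotics of arbitrary order near the vertex}

Let $\Gamma_t$ be the upward oriented contour formed by the arc $|s|=1/t$, $|\arg s|\le\theta_j$, and the rays $\arg s=\pm\theta_j$, $|s|\ge1/t$. We define
\[
(\mathcal U_j,\mathcal P_j)(x,t)=\frac1{2\pi i}\int_{\Gamma_t}e^{st}\big(U_j(x,s),\,P_j(x,s)-\Phi_j(x)\big)\,ds,\qquad t>0.
\]
By self-similarity, the norm of $W_j(s)$ in $H^2(K_R)\times H^1(K_R)$ is bounded by a power of $|s|+|s|^{-1}$. Hence the integral converges in this space and grows at most polynomially as $t\to\infty$. It solves (\ref{st1}) with $f=0$, $g=0$, satisfies the Dirichlet condition, and
\[
\mathcal U_j(x,t)=t^{(\mu_j-1)/2}\,\mathcal U_j(x/\sqrt t,1),\qquad \mathcal P_j(x,t)=t^{\mu_j/2-1}\,\mathcal P_j(x/\sqrt t,1).
\]
For $t<R^{-2}$, the estimate (\ref{far}) gives
\[
\|\mathcal U_j(\cdot,t)+\nabla\Phi_j\|_{L_2(K_R)}+t\,\|\mathcal P_j(\cdot,t)\|_{L_2(K_R)}\le c_R\,t^{(\delta_j-\gamma_j)/2}.
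\]
So $\mathcal U_j$ has the initial value $-\nabla\Phi_j$, and $\mathcal P_j$ is integrable at $t=0$. By the theorems of Fubini and Cauchy, their Laplace transforms for $\re s>0$ are $U_j$ and $P_j-\Phi_j$. For $j=1$, both functions vanish.

Laplace transforms in $t$ are marked by a tilde. The extension
\[
(\mathcal Eh)(r,t)=r^{-2}\int_0^t\psi\Big(\frac{t-\tau}{r^2}\Big)h(\tau)\,d\tau
\]
has the transform $\psi_s\tilde h(s)$. By $H_+^\sigma$ we denote the space of functions on $\R_+$ whose extension by zero lies in $H^\sigma(\R)$.

\begin{Th}\label{main}
Let $\frac12-\lambda_1<\beta<\lambda_1+\frac32$, and let $\gamma<\min(\beta,\frac12)$ be regular. Suppose that $(u,p)$ solves {\em(\ref{st1}), (\ref{st2})}, $M_\beta(u,p)<\infty$ and $N_\gamma(f,g)<\infty$. Then the decompositions {\em(\ref{expu})} and {\em(\ref{expp})} hold, where $e^{-at}h_i\in L_2(\R_+)$ for all $a>0$, and
\begin{gather*}
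M_\gamma(v,q)^2+\sum_{i\in I_\gamma}\sup_{a>0}\int_{\re s=a}\frac{|s|^{2\sigma_i}\,|\tilde h_i(s)|^2}{(1+|\log|s||)^{2m}}\,|ds|\le c\,N_\gamma(f,g)^2,\\
\sum_{j\in J_\gamma}\|d_j\|_{L_2(\R_+)}\le c\,\big(N_\beta(f,g)+N_\gamma(f,g)\big).
\end{gather*}
The constant $c$ and the singular functions do not depend on $f,g$. Moreover, for
\[
d_j^0(t)=\int_K\big(f(x,t)\cdot\nabla\Phi_j^*(x)-\partial_tg(x,t)\,\Phi_j^*(x)\big)\,dx,
\]
we have $d_j-d_j^0\in H_+^\sigma$ whenever $0\le\sigma<\frac14$ and $\sigma\le(\gamma_j-\gamma)/2$.
\end{Th}

P r o o f. For $\re s>0$, we have $\tilde w(s)\in\X_\beta$ and $A(s)\tilde w(s)=\tilde F(s)$, where $\tilde F$ is holomorphic with values in $\Y_\beta\cap\Y_\gamma$. Since $g(\cdot,0)=0$, Plancherel's theorem gives
\[
\sup_{a>0}\int_{\re s=a}|\tilde F(s)|^2_{\delta,s}\,|ds|=2\pi N_\delta(f,g)^2\qquad\text{for }\gamma\le\delta\le\beta.
\]
If $\beta\ge\frac12$, choose $\beta_0$ with $\max(\gamma,\frac12-\lambda_1)<\beta_0<\frac12$. Since $I_{\beta_0}$ is empty, Lemma \ref{vert} with $\beta_0$ in place of $\gamma$ shows that $\tilde w(s)\in\X_{\beta_0}$. By Theorem \ref{base} and (\ref{d0}), $M_{\beta_0}(u,p)\le cN_{\beta_0}\le c(N_\beta+N_\gamma)$. We may therefore assume that $\beta<\frac12$.

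Apply Theorem \ref{par} to $\tilde w(s)$. The functions $c_i(s)$, $d_j(s)$ and $z(s)$ are holomorphic by their definitions and Lemma \ref{B}. By (\ref{e1}) and the Paley--Wiener theorem, $z$ and $c_i$ are the transforms of a pair $(v,q)$ and of functions $h_i$ with the stated properties.

Using (\ref{e2}) for $|s|\le1$ and (\ref{d0}), (\ref{e3}) for $|s|\ge1$, we get $|d_j(s)|\le c(|\tilde F|_{\beta,s}+|\tilde F|_{\gamma,s})$. This gives the $L_2$ estimate of $d_j$. The last assertion follows from (\ref{e3}) with $\delta\le\gamma_j-2\sigma$. Finally, (\ref{dec}) is the Laplace transform of (\ref{expu}), (\ref{expp}). \hfill$\Box$

\begin{Co}\label{cor}
Let $-\mu_2-\frac12<\gamma<-\frac12$, and let the line $\re\lambda=\frac12-\gamma$ be free of eigenvalues of $\mathcal L$. Then every solution as in Theorem {\em\ref{main}} has the form
\[
(u,p)=\sum_{i\in I_\gamma}w_i(x,\partial_t)\,\mathcal Eh_i+\big(0,d(t)\big)+(v,q),
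\]
where $d\in L_2(\R_+)$ and $M_\gamma(v,q)\le c\,N_\gamma(f,g)$.
\end{Co}

Indeed, $J_\gamma=\{1\}$ in this case. By (\ref{uniq}), the decomposition of $u$ is that of \cite[Theorem 3.2]{kr19} whenever the latter applies.

\subsection{Necessity of the self-similar terms}

We say that $u$ has a \emph{classical expansion} with the weight $\gamma$ if (\ref{expu}) holds without the second sum, with some $v\in W_\gamma^{2,1}(Q)$. Here the $h_i$ may be any distributions supported in $t\ge0$ such that $e^{-at}h_i$ is tempered for all $a>0$. Note that $\mathcal Eh_i$ is smooth in $t$ and zero for $t\le0$, so that $v(\cdot,0)=0$. The pair $(u,p)$ has a classical expansion if, in addition, (\ref{expp}) holds without the second sum, with the same $h_i$ and some $q\in L_2(\R_+,V_\gamma^1)$.

\begin{Th}\label{crit}
Under the assumptions of Theorem {\em\ref{main}}, the pair $(u,p)$ has a classical expansion with the weight $\gamma$ if and only if
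\begin{equation}\label{cond}
d_j\in H_+^{(\gamma_j-\gamma)/2}
\end{equation}
for all $j\in J_\gamma$. The velocity has one if and only if {\em(\ref{cond})} holds for all $j\in J_\gamma\setminus\{1\}$. If $\gamma>\gamma_j-\frac12$, then $d_j$ can be replaced by $d_j^0$ in {\em(\ref{cond})}.
\end{Th}

P r o o f. By (\ref{dec}) and (\ref{Wj}),
\[
\tilde w=\psi_s\Big(\sum_i\tilde h_iw_i+\sum_j\tilde d_jS_j\Big)+\Big(z+\sum_j\tilde d_jW_j'\Big).
\]
The coefficients in the first bracket are transforms of admissible distributions. By (\ref{uniq}), the second bracket is the transform of the remainder of any classical expansion, and the same is true for the velocity components alone. It thus suffices to decide when $\sum\tilde d_jW_j'$, or its velocity, is the transform of a function in the remainder space.

By Theorem \ref{W}, 2), the $W_j'(s)$ are linearly independent, and so are the $U_j'(s)$ with $j\ge2$, while $U_1'=0$. They depend continuously on $s\in\Sigma$. By compactness and self-similarity,
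\[
c^{-1}\sum_j|s|^{\gamma_j-\gamma}|a_j|^2\le\Big\|\sum_ja_jW_j'(s)\Big\|^2_{\gamma,s}\le c\sum_j|s|^{\gamma_j-\gamma}|a_j|^2.
\]
The same inequalities, with $j\ge2$, hold for the velocity part of the norm. Since $d_j\in L_2(\R_+)$, the Paley--Wiener theorem gives both equivalences. The last assertion follows from Theorem \ref{main}. \hfill$\Box$\\

The next theorem shows that the obstruction occurs in every cone, including at the limiting weights.

\begin{Th}\label{sharp}
Let $\frac12-\lambda_1<\beta<\frac12$. There are $f_0\in C_0^\infty(K)^3$ and a continuous function $a$ with support in $[0,1]$ such that the solution with $f=a(t)f_0(x)$, $g=0$ and $M_\beta(u,p)<\infty$ has the following properties.

{\em1)} The pair $(u,p)$ has no classical expansion with a weight $\gamma\le-\frac12$, and $u$ has none with a weight $\gamma\le-\mu_2-\frac12$.

{\em2)} If $\gamma<-\mu_2-\frac12$, then
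\[
\int_0^\infty\!\!\int_{K\cap\{r<1\}}r^{2\gamma-4}\Big|u-\sum_{l=1}^nH_l(r,t)\Psi_l(\omega)\Big|^2dx\,dt=\infty
\]
for all $n$, all $\Psi_l\in L_2(\Omega)^3$ and all measurable functions $H_l$.
\end{Th}

P r o o f. Throughout the proof, $s=1+i\tau$. Choose $f_0$ with $\int_Kf_0\cdot\nabla\Phi_k^*\,dx\ne0$ for $k=1,2$, and choose $a$ with
\[
\int_{\R}|\tilde a(s)|^2\log(1+|s|)\,d\tau=\infty.
\]
Such an $a$ exists. Otherwise the closed graph theorem would bound this integral by $c\sup|a|^2$, which is false for $a_0(t)\cos nt$ as $n\to\infty$, where $0\ne a_0\in C_0^\infty(0,1)$. The solution exists by Theorem \ref{base}.

For $k\in\{1,2\}$, we use (\ref{dec}) with a regular weight $\gamma'<\gamma_k$ so close to $\gamma_k$ that $J_{\gamma'}=\{j:\ \mu_j\le\mu_k\}$. By (\ref{e3}), $|\tilde d_k|\ge c|\tilde a|$ for large $|\tau|$. Hence
\begin{equation}\label{div}
\int_{\R}|\tilde d_k(s)|^2\log|s|\,d\tau=\infty,
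\end{equation}
while all $\tilde d_j$ are square integrable.

1) Let $k=2$, and suppose that $u$ has a classical expansion with a weight $\gamma\le\gamma_2$. Let $B_s=\{x\in K:\ |s|^{-1/4}<r<1\}$. On $B_s$, we have $|s|r^2\ge|s|^{1/2}$. Thus, in both expansions, the terms containing $\psi_s$ decay there faster than any power of $|s|$. Comparing the expansions, we obtain
\[
\int_{\R}\int_{B_s}r^{2\gamma_2}\Big|\sum_{\mu_j=\mu_2}\tilde d_j\,sU_j\Big|^2dx\,d\tau<\infty.
\]
By (\ref{far}), $\int_{B_s}r^{2\gamma_2}|sU_j+\nabla\Phi_j|^2dx\le c$, so we may replace $sU_j$ by $-\nabla\Phi_j$. But
\[
\int_{B_s}r^{2\gamma_2}\Big|\sum_{\mu_j=\mu_2}\tilde d_j\,\partial_r\Phi_j\Big|^2dx=\frac{\mu_2^2}4\,\log|s|\sum_{\mu_j=\mu_2}|\tilde d_j|^2,
\]
which contradicts (\ref{div}). For the pair $(u,p)$ and $\gamma\le\gamma_1$, we take $k=1$ and compare the pressures in the same way, using $\int_{B_s}r^{2\gamma_1-2}|\tilde d_1\Phi_1|^2dx=\frac14|\tilde d_1|^2\log|s|$.

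2) Let $k=2$, and suppose that the integral is finite. Increasing $\gamma$, we may assume that $\gamma=\gamma'$. Let $L\subset L_2(\Omega)^3$ be a finite-dimensional space containing the $\Psi_l$ and all angular factors of the $u_i$, $i\in I_\gamma$. Let $\Pi$ be the orthogonal projection onto $L^\perp$, acting in the variable $\omega$. Then (\ref{dec}) implies
\begin{equation}\label{Pi}
\int_{\R}\int_{K\cap\{r<1\}}r^{2\gamma-4}\Big|\sum_{\mu_j=\mu_2}\tilde d_j\,\Pi U_j\Big|^2dx\,d\tau<\infty.
\end{equation}

We claim that the $\Pi U_j(s_0)$, $\mu_j=\mu_2$, are linearly independent for every $s_0\in\Sigma$. Suppose that $U=\sum a_jU_j(s_0)$ satisfies $\Pi U=0$, and put $\Phi=\sum a_j\Phi_j$. For almost all $r$, the function $\omega\mapsto U(r\omega)$ lies in the finite-dimensional space $L\cap H_0^1(\Omega)^3$. By (\ref{far}), $s_0r^{1-\mu_2}U(r\omega)\to-\nabla\Phi(\omega)$ in $L_2(\Omega)$ along a sequence of such $r\to\infty$. Hence $\nabla\Phi=0$ on $\partial K\setminus\{0\}$, and there also $\Phi=\mu_2^{-1}x\cdot\nabla\Phi=0$. The extension of $\Phi$ by zero is then harmonic in $\R^3\setminus\{0\}$, so $\Phi=0$. This proves the claim.

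By compactness, there are $R$ and $c>0$ such that $\|\sum a_j\Pi U_j(s_0)\|^2_{L_2(K_R)}\ge c\sum|a_j|^2$ for all $s_0\in\Sigma$ and all $a_j$. By self-similarity, the inner integral in (\ref{Pi}) is at least $c|s|^{\gamma_2-\gamma}|\tilde d_2|^2$ for $|s|>R^2$. This contradicts (\ref{div}). \hfill$\Box$

\subsection{The exceptional weights}

It remains to consider weights which are not regular. Let $\zeta_k=\zeta(2^{-k}r)$ and $\chi_k=\zeta_k-\zeta_{k-1}$ for integer $k$. The first part of the next theorem is the counterpart of the conditions for a closed range in \cite[Lemmas 2.7, 2.8]{kr16}.

\begin{Th}\label{exc}
Let $\frac12-\lambda_1<\beta<\frac12$, and suppose that $\gamma<\beta$ is not regular. Consider the solutions $w$ of {\em(\ref{st1}), (\ref{st2})} with $M_\beta(w)<\infty$ and $N_\gamma(F)<\infty$.

{\em1)} There are no finite-dimensional spaces $Z(s)$ of pairs on $K$, $\re s>0$, and no constant $c$ such that every solution has the form $w=S+z$ with $\tilde S(s)\in Z(s)$, the velocity of $z$ satisfying {\em(\ref{st2})}, and $M_\gamma(z)\le cN_\gamma(F)$.

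{\em2)} Let $\eps>0$ be such that $\gamma\pm\eps$ are regular and less than $\beta$. Let $S_k^\pm$ be the sum of the singular terms in Theorem {\em\ref{main}} for the data $\chi_kF$ and the weight $\gamma\pm\eps$. Then
\[
w=\sum_{k\in\mathbb Z}\big(\zeta_kS_k^-+(1-\zeta_k)S_k^+\big)+z,\qquad M_\gamma(z)\le c\,N_\gamma(F),
\]
where the series converges in $L_2(K_R\times\R_+)$ for every $R$.
\end{Th}

P r o o f. 1) Take nonzero functions $\xi\in C_0^\infty(1,2)$ and $a\in C_0^\infty(0,1)$. If $\gamma=\gamma_j$, put
\[
w^n=\xi(n^{-1}\log r)\,\big(a(t)U_j^0(x,1),\ a'(t)P_j^0(x,1)\big).
\]
Otherwise, there is a nonzero solution $w^{(0)}$ of $A(0)w^{(0)}=0$ without logarithms whose degree has the real part $\frac12-\gamma$. Then we put $w^n=\xi(-n^{-1}\log r)\,a(t)\,w^{(0)}$.

In both cases, the data $F^n$ of $w^n$ satisfy $N_\gamma(F^n)\le c$. Indeed, the $l$th derivatives of the cut-off are $O(n^{-1}r^{-l})$ for $l=1,2$, and the integral of $dr/r$ over its support is at most $n$. So the terms containing these derivatives have norm $O(n^{-1/2})$. The other terms are bounded by (\ref{layer}) in the first case, and because $\zeta u^{(0)}\in V_\gamma^0$ in the second.

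On the other hand, $\|\tilde w^n(s)\|^2_{\gamma,s}\ge c\,n\,|\tilde a(s)|^2$ for $\re s=1$. The supports of the $\tilde w^n(s)$ leave every $K_R$, so these pairs, after normalization, tend weakly to zero in the Hilbert space $\X_\gamma$. Consequently, their distance from the finite-dimensional space $Z(s)\cap\X_\gamma$ tends to infinity whenever $\tilde a(s)\ne0$. By Fatou's lemma, the remainders $z^n$ would satisfy $M_\gamma(z^n)\to\infty$.

2) We use the dyadic relations $M_\delta(z)^2\asymp\sum_lM_\delta(\chi_lz)^2$ and $N_\delta(F)^2\asymp\sum_kN_\delta(\chi_kF)^2$. For the norm of $(V^1_{-\delta})^*$, the relation follows by duality from that for $V^1_{-\delta}$. By Theorem \ref{base}, the solutions with the data $\chi_kF$ add up to $w$ in the norm $M_\beta$.

Let $z_k^\pm$ be their remainders in Theorem \ref{main}. Then $M_{\gamma\pm\eps}(z_k^\pm)\le c\,2^{\pm k\eps}N_\gamma(\chi_kF)$. Hence $z_k=\zeta_kz_k^-+(1-\zeta_k)z_k^+$ satisfies
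\[
M_\gamma(\chi_lz_k)\le c\,2^{-\eps|k-l|}\,N_\gamma(\chi_kF).
\]
By Young's inequality for sequences, the series $z=\sum z_k$ converges in the norm $M_\gamma$ and satisfies the asserted estimate. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ggk} Gohberg, I., Goldberg, S., Kaashoek, M.~A., \emph{Classes of linear operators, Vol. I}, Birkh\"auser, Basel, 1990.

\bibitem{jss} Jia, H., Seregin, G., \v Sver\'ak, V., A Liouville theorem for the Stokes system in half-space, Zap. Nauchn. Sem. POMI {\bf410} (2013) 25--35.

\bibitem{kang} Kang, K., Unbounded normal derivative for the Stokes system near boundary, Math. Ann. {\bf331} (2005) 87--109.

\bibitem{kon} Kondrat'ev, V.~A., Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. {\bf16} (1967) 209--292.

\bibitem{k88} Kozlov, V.~A., Coefficients in the asymptotics of solutions of Cauchy boundary value parabolic problems in domains with a conical point, Siberian Math. J. {\bf29} (1988) 222--233.

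\bibitem{km87} Kozlov, V.~A., Maz'ya, V.~G., On singularities of solutions of the first boundary value problem for the heat equation in domains with conical points I, II, Izv. Vyssh. Uchebn. Zaved. Mat. (1987), no. 2 and no. 3.

\bibitem{kmr97} Kozlov, V.~A., Maz'ya, V.~G., Rossmann, J., \emph{Elliptic boundary value problems in domains with point singularities}, Amer. Math. Soc., Providence, 1997.

\bibitem{kmr01} Kozlov, V.~A., Maz'ya, V.~G., Rossmann, J., \emph{Spectral problems associated with corner singularities of solutions to elliptic equations}, Amer. Math. Soc., Providence, 2001.

\bibitem{kr16} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone, J. Differential Equations {\bf260} (2016) 8277--8315.

\bibitem{kr19} Kozlov, V., Rossmann, J., On the behavior of solutions of the nonstationary Stokes system near the vertex of a cone, Z. Angew. Math. Mech. {\bf99} (2019); numbering as in arXiv:1803.11025.

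\bibitem{kr20} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone: asymptotics of solutions at infinity, J. Math. Anal. Appl. {\bf486} (2020); numbering as in arXiv:1803.01642.

\bibitem{krp} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone ($L_p$ theory), J. Math. Fluid Mech. {\bf22} (2020).

\bibitem{r25} Rossmann, J., The Dirichlet problem for the nonstationary Stokes system in a polygon, arXiv:2503.01502.

\bibitem{ss} Seregin, G., \v Sver\'ak, V., On a bounded shear flow in half-space, Zap. Nauchn. Sem. POMI {\bf385} (2010) 200--205.

\end{thebibliography}
\end{document}
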